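\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\bk}{\mathbf{k}}
\newcommand*{\bj}{\mathbf{j}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\sd}{\mathbin{\triangle}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Classical Simulation of Post-Selected\\ Gaussian Boson Sampling on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
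\maketitle

\begin{abstract}
We give a classical polynomial-time algorithm for Gaussian boson sampling on graphs, post-selected on photon numbers.
The input is a graph with nonnegative edge weights whose vertices are divided into a fixed number of groups.
We show how to sample a vertex set with a prescribed size in each group, with probability approximately proportional to its squared hafnian, and how to approximate the normalizing constant.
There is no restriction on the graph or on the sizes, and the event on which we post-select may be exponentially unlikely.
The main tool is a mountain climbing theorem in any fixed dimension.
It also gives an approximation scheme for the number of matchings with a prescribed number of edges of each color in an arbitrary graph, provided that the prescribed numbers are feasible with a constant factor to spare.
\end{abstract}

\section{Introduction}

A Gaussian boson sampler is a photonic device whose output probabilities are given by hafnians~\cite{HKS17}, and many of its proposed applications are to problems about graphs.
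Let $A$ be a nonnegative symmetric matrix indexed by a set $V$ of $n$ vertices.
Give a matching $M$ on $V$ the weight $w(M)=\prod_{uv\in M}A_{uv}$, and for $S\subseteq V$ let
\[ h(S)=\haf(A_S)=\sum_{M\text{ a perfect matching of }S}w(M)\,, \]
with $h(\emptyset)=1$.
If $A$ is the adjacency matrix of a graph $G$ then $h(S)$ counts the perfect matchings of $G[S]$.
For small enough $\lam>0$ the device can be programmed so that, when no mode receives two photons, the set of occupied modes has the distribution
\[ \mu_{A,\lam}(S)\propto\lam^{|S|}h(S)^2\,, \]
see~\cite{BDR18}. We call $\lam$ the fugacity.

The classical complexity of this distribution is now well understood for unweighted graphs.
Oh, Fefferman, Jiang, and Quesada~\cite{OFJQ24} gave a sampler for the variant with $h(S)$ in place of $h(S)^2$.
Zhang et al.~\cite{ZZW25} sampled from $\mu_{A,\lam}$ itself on very dense graphs.
Anand, Chen, Cryan, Freifeld, Goldberg, Guo, and Zhang~\cite{ACC25} then did so on all graphs, in time polynomial in $n$ and $\max\{1,\lam\}$.

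The applications to finding dense subgraphs~\cite{AB18} and large hafnians~\cite{ABR18} call for a further step.
They seek sets of a given size $k$, and so they \emph{post-select}, discarding every sample with the wrong number of photons.
In the language of statistical physics, they use the canonical ensemble rather than the grand canonical one.
Post-selection is efficient only if the desired outcome has inverse polynomial probability, and it cannot be taken for granted that fixing the size preserves tractability.
For example, the ferromagnetic Ising model becomes hard when its magnetization is fixed~\cite{CDKP22}.

We show here that the post-selected distribution can always be sampled in polynomial time.
More generally, we may divide the modes into any fixed number of groups and post-select on the number of photons in every group.
With two or more groups the desired outcome can be exponentially unlikely however the fugacities of the groups are chosen, so our algorithm works directly in the canonical ensemble.

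\subsection{Preliminaries}

Let $V_1,\dots,V_q$ be a partition of $V$, with empty parts allowed, and let $\bk=(k_1,\dots,k_q)\in\NN^q$. Define
\[ \Omega_\bk=\{S\subseteq V: h(S)>0\text{ and }|S\cap V_i|=k_i\text{ for all }i\}\,,\qquad Z_\bk=\sum_{S\in\Omega_\bk}h(S)^2\,. \]
When $Z_\bk>0$, the post-selected distribution on $\Omega_\bk$ is $\pi_\bk(S)=h(S)^2/Z_\bk$.
In algorithmic statements the entries of $A$ are rational and written in binary.
We write $[m]=\{1,\dots,m\}$, and $e_1,\dots,e_q$ for the standard basis of $\ZZ^q$.

An \emph{FPRAS} for a quantity $Z$ takes an instance and $\eps\in(0,1)$, and returns a number in $[e^{-\eps}Z,e^{\eps}Z]$ with probability at least $3/4$.
A \emph{sampling scheme} for a distribution returns a sample whose law is within $\eps$ of it in total variation distance.
Both must run in time polynomial in $1/\eps$ and the length of the input.

Suppose that $\pi$ is a distribution on subsets of a finite set $E$, with support $\Omega$.
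The \emph{$r$-local Metropolis chain} for $\pi$ moves from $S\in\Omega$ as follows.
It chooses $X$ uniformly among the subsets of $E$ of size at most $r$, and goes to $S\sd X$ with probability $\frac12\min\{1,\pi(S\sd X)/\pi(S)\}$.
Otherwise it stays at $S$.
The chain is lazy and reversible. If its spectral gap is $\gamma$, then from any start it is within $\eps$ of $\pi$ after $\lceil\gamma^{-1}\log(1/(\eps\min_{S\in\Omega}\pi(S)))\rceil$ steps, see~\cite[Chapter~12]{LP17}.

\subsection{Main results}

Our principal theorem is the following.

\begin{theorem}\label{thm:main}
Fix $q\ge1$. The following hold for all nonnegative symmetric matrices $A$, all partitions into $q$ groups, and all $\bk$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itm:alg} There is an FPRAS for $Z_\bk$ and, when $Z_\bk>0$, a sampling scheme for $\pi_\bk$.
\item\label{itm:gap} There are constants $r$ and $C$, depending only on $q$, such that whenever $Z_\bk>0$ the $r$-local Metropolis chain for $\pi_\bk$ has spectral gap at least $(n+1)^{-C}$.
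\end{enumerate}
\end{theorem}

To our knowledge this is new even for $q=1$ and unweighted bipartite graphs.
Taking $q=1$ and $k_1=n$ gives $Z_\bk=\haf(A)^2$, so~\ref{itm:alg} contains the problem of approximating a single hafnian.
For that problem we use the recent FPRAS of OpenAI~\cite{OAI26} as a subroutine.
In bipartite graphs the algorithm of Jerrum, Sinclair, and Vigoda~\cite{JSV04} is enough.
Part~\ref{itm:gap} uses neither result.

Theorem~\ref{thm:main} extends to outcomes with several photons in a mode.
For $z\in\NN^V$, let $A_z$ be obtained from $A$ by repeating the row and column of each $v$ exactly $z_v$ times.
The device returns $z$ with probability proportional to $\haf(A_z)^2/\prod_vz_v!$ among outcomes with the same total.

\begin{cor}\label{cor:apps}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itm:coll} Fix $q$, and let $\bk$ be given in unary. Give each $z\in\NN^V$ with $\sum_{v\in V_i}z_v=k_i$ for all $i$ the weight $\haf(A_z)^2/\prod_vz_v!$. There is an FPRAS for the total weight and, when it is positive, a sampling scheme for the resulting distribution.
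\item\label{itm:perm} There is an FPRAS for every coefficient of the permanental polynomial $\per(xI+A)$ of a bipartite graph with adjacency matrix $A$.
\end{enumerate}
\end{cor}

It is natural to ask when plain post-selection would have sufficed.
Jerrum and Sinclair~\cite{JS89} sample matchings of a given size in this way, using log-concavity of the matching numbers.
The numbers $b_k=\sum_{|S|=2k}h(S)^2$ are not log-concave, since $b_0b_2/b_1^2\to3/2$ for large complete graphs.
They are, however, log-concave up to a polynomial factor.

\begin{theorem}\label{thm:ensembles}
For all $0\le i\le k\le j$ we have $b_ib_j\le(n+1)^5\,b_kb_{i+j-k}$.
Consequently, if $b_k>0$ then there is $\lam>0$ such that $\mu_{A,\lam}(|S|=2k)\ge(n+1)^{-6}$.
\end{theorem}

Nothing of this kind holds for two groups.
Take the path $1,2,3,4$ with edge weights $1,a,1$, let $V_1=\{1,2\}$ and $V_2=\{3,4\}$, and give the groups fugacities $\lam_1$ and $\lam_2$.
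The outcome $\bk=(1,1)$ then has probability at most $a^2\lam_1\lam_2/(1+\lam_1^2\lam_2^2)\le a^2/2$, which can be exponentially small in the length of the input.

We prove Theorem~\ref{thm:main}\ref{itm:gap} by the canonical path method~\cite{JS89,Sin92}.
The weight $h(S)^2h(T)^2$ counts two pairs of matchings, and each pair links up the vertices of $S\sd T$ by alternating paths.
We move from $S$ to $T$ by switching these paths in both pairs at once.
The two switched vertex sets are kept almost equal, so that a product of two hafnians can be bounded by a square.
A related use of the symmetry between the two factors underlies the bound on near-perfect matchings in~\cite{ACC25}.
The difficulty is that all the size constraints must hold throughout, while the switched set must remain a union of boundedly many intervals in a fixed order.
The next theorem says that this can be done.
For an integrable $g\colon[0,1]\to\RR^d$ write $g(Y)=\int_Yg$, and write $|Y|$ for the Lebesgue measure of $Y\subseteq[0,1]$.

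\begin{theorem}\label{thm:climb}
For every $d$ there is $C_d$ with the following property.
If $g\colon[0,1]\to\RR^d$ is integrable with $g([0,1])=0$, and $\eta>0$, then there are sets $\emptyset=Y_0,Y_1,\dots,Y_\ell=[0,1]$ such that each $Y_t$ is a union of at most $C_d$ intervals, $g(Y_t)=0$, and $|Y_t\sd Y_{t+1}|\le\eta$.
\end{theorem}

For $d=1$ this follows from the classical fact that two climbers on opposite sides of a mountain can reach the summit while staying at equal heights.

\subsection{Extension to colored matchings}

Let the edges of a graph $G$ be colored with $q$ colors, and let $\cM_\bk(G)$ be the set of matchings with exactly $k_i$ edges of color $i$ for each $i$.
Deciding whether $\cM_\bk(G)$ is empty includes the exact matching problem of Papadimitriou and Yannakakis~\cite{PY82}, which has a randomized polynomial-time algorithm~\cite{MVV87}.
No FPRAS is known for the corresponding counting problem.

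Theorem~\ref{thm:main} solves one family of instances.
The weight $h(S)^2$ counts the perfect matchings of the prism $G\mathbin{\square}K_2$ whose rungs lie exactly at $V\setminus S$, as observed in~\cite{ACC25}, so we may prescribe the number of rungs of each color.
In general graphs our method needs some room.
Say that $\bk$ has \emph{slack $\delta$} in $G$ if some matching of $G$ has at least $(1+\delta)k_i$ edges of color $i$ for every $i$.

\begin{theorem}\label{thm:colored}
Fix $q\ge1$ and $\delta>0$. There is an FPRAS for $|\cM_\bk(G)|$ and a sampling scheme for the uniform distribution on $\cM_\bk(G)$, for all graphs $G$ with $q$ edge colors and all $\bk$ with slack $\delta$ in $G$.
\end{theorem}

The case $q=1$ is the classical one covered by the algorithm of Jerrum and Sinclair~\cite{JS89}.
The proof of Theorem~\ref{thm:colored} does not use~\cite{OAI26}.

\subsection{Related work}

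One-dimensional mountain climbing has been used to construct canonical paths by Dyer, Jerrum, and M\"uller~\cite{DJM17} for the switch chain on perfect matchings, by Amanatidis and Kleer~\cite{AK19} for joint degree matrices with two degree classes, and by Frieze and Pegden~\cite{FP22} for partitions of grid-like graphs.
Morris and Sinclair~\cite{MS04} handle several knapsack constraints at once by means of balanced permutations. In their setting the items may be switched in any order.

The existence of a single balanced set with few intervals is the subject of the Hobby--Rice theorem~\cite{HR65} and of Alon's necklace splitting theorem~\cite{Alo87}.
Stromquist and Woodall~\cite{SW85} showed that there is such a set of every measure between $0$ and $1$.
These sets need not be close to one another, and closeness is what Theorem~\ref{thm:climb} adds.

The pairing of $S\sd T$ by alternating paths is the property that McQuillan~\cite{McQ13} calls windability.
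Alimohammadi, Anari, Shiragur, and Vuong~\cite{AASV21} use the location of zeros to sample monomer sets of a given size, and to sample strongly Rayleigh measures under a fixed number of partition constraints.
Their results on matchings concern the first power of $h$.

\subsection{Further questions}

The degrees of our polynomials are large and we have not tried to reduce them.
Part of the loss is in Theorem~\ref{thm:climb}, where our proof gives $C_d=d^{O(d)}$.

\begin{conj}
Theorem~\ref{thm:climb} holds with $C_d$ polynomial in $d$.
\end{conj}

With $h$ in place of $h^2$, any number of groups can be handled by adding dummy vertices and computing one hafnian.
This device fails for the square.

\begin{question}
Is there an FPRAS for $Z_\bk$ when $q$ is part of the input?
\end{question}

We also leave open the general problem of counting exact matchings.

\begin{question}
Does Theorem~\ref{thm:colored} hold with $\delta=0$?
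\end{question}

\section{Algorithms}\label{sec:algs}

Here we deduce Theorem~\ref{thm:main}\ref{itm:alg} and Corollary~\ref{cor:apps} from Theorem~\ref{thm:main}\ref{itm:gap}.
To run the Metropolis chain we need to estimate $h$, and for this we use the following result.
A simplified proof was given by Liu and Meng~\cite{LM26}.

\begin{theorem}[\cite{OAI26}]\label{thm:pm}
There is a randomized algorithm that, given a simple graph $G$ and $\xi,\zeta\in(0,1)$, approximates the number of perfect matchings of $G$ within a factor $1\pm\xi$ with probability at least $1-\zeta$. It runs in time polynomial in the size of $G$, $1/\xi$, and $\log(1/\zeta)$.
\end{theorem}

A standard gadget extends this to nonnegative rational weights.
After clearing denominators, suppose that the edge $uv$ has integer weight $a\ge1$.
Take a simple acyclic digraph on $O(1+\log a)$ vertices with source $u$, sink $v$, and exactly $a$ paths from $u$ to $v$.
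Split each inner vertex $x$ into adjacent vertices $x^-$ and $x^+$, put $u^+=u$ and $v^-=v$, and replace each arc $xy$ by the edge $x^+y^-$.
A matching of this gadget that covers all inner vertices covers both of $u,v$ or neither. There are $a$ matchings of the first kind and one of the second.
We may therefore estimate any $h(S)$ with the guarantee of Theorem~\ref{thm:pm}.
We can also test exactly whether $h(S)>0$, by looking for a perfect matching.

\subsection{Approximate sampling}

We first find a starting state. Assume $k_i\le|V_i|$ for all $i$, since otherwise $Z_\bk=0$.
Take the graph of positive off-diagonal entries of $A$, and for each $i$ add $|V_i|-k_i$ new vertices joined to all of $V_i$.
This graph has a perfect matching if and only if $\Omega_\bk\ne\emptyset$.
Given one, the vertices of $V$ matched within $V$ form a member of $\Omega_\bk$.

The quantity $\log(1/\min_{S\in\Omega_\bk}\pi_\bk(S))$ is polynomial in the length of the input.
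By Theorem~\ref{thm:main}\ref{itm:gap}, the chain is thus within $\eps/2$ of $\pi_\bk$ after a polynomial number $\tau$ of steps.
We simulate a step by rejecting proposals outside $\Omega_\bk$, and otherwise using fresh estimates of the two hafnians in the acceptance probability.
The simulated step is within $O(\xi+\zeta)$ of the true one in total variation distance.
If $\xi$ and $\zeta$ are small enough multiples of $\eps/\tau$, then the simulation can be coupled to agree with the chain for all $\tau$ steps with probability at least $1-\eps/2$.
This gives the sampling scheme.

\subsection{Approximate counting}

We use self-reducibility as in~\cite{JVV86}.
Introduce one more group $V_0$, initially empty, and always require $k_0=|V_0|$.
For $v\in V_i$ with $i\ge1$, conditioning on $v\notin S$ amounts to deleting $v$.
Conditioning on $v\in S$ amounts to moving $v$ into $V_0$ and decreasing $k_i$ by one.
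Hence we can sample from every conditioned distribution by using $q+1$ groups.

Consider the vertices in turn.
For each $v$, estimate the conditional probabilities of $v\in S$ and $v\notin S$ to additive error $\eps/(20n)$ with failure probability at most $1/(8n)$, and condition on an outcome whose estimate is at least $1/2$.
At the end we have a single set $S$, and the product of the chosen estimates is within a factor $e^{\pm\eps/2}$ of $\pi_\bk(S)$.
Since $Z_\bk=h(S)^2/\pi_\bk(S)$, one more estimate of $h(S)$ completes the proof of Theorem~\ref{thm:main}\ref{itm:alg}.

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For~\ref{itm:coll} we split the modes, as in~\cite{ACC25}.
Let $s=\sum_ik_i$, which we may assume is positive, and let $t=\lceil4s^2/\eps\rceil$.
Replace each vertex by $t$ copies in the same group, and give weight $A_{uv}$ to each pair of distinct vertices that are copies of $u$ and $v$, allowing $u=v$.
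A set with $z_v$ copies of each $v$ has hafnian $\haf(A_z)$. The number of such sets is
\[ \prod_v\binom t{z_v}=\theta_z\,\frac{t^s}{\prod_vz_v!}\,,\qquad\text{where }1-\frac{s^2}{t}\le\theta_z\le1\,. \]
It therefore suffices to apply Theorem~\ref{thm:main}\ref{itm:alg} to the enlarged instance with error $\eps/2$.

For~\ref{itm:perm}, the coefficient of $x^{n-k}$ is $\sum_{|S|=k}\per(A_S)$, and in a bipartite graph $\per(A_S)=\haf(A_S)^2$.
\end{proof}

\section{Rapid mixing}\label{sec:mixing}

The proof of Theorem~\ref{thm:main}\ref{itm:gap} rests on three lemmas.
The first is a discrete form of Theorem~\ref{thm:climb}, which we prove in Section~\ref{sec:climb}.

\begin{lemma}\label{lem:discrete}
For every finite $\cT\subseteq\ZZ^d$ there is an integer $\kappa\ge1$ with the following property.
If $g_1,\dots,g_m\in\cT$ sum to zero, then there are distinct subsets $\emptyset=J_0,J_1,\dots,J_\ell=[m]$ of $[m]$ such that each $J_t$ is a union of at most $\kappa$ intervals of integers, $\sum_{j\in J_t}g_j=0$, and $|J_t\sd J_{t+1}|\le\kappa$.
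\end{lemma}

For $m\le n$ there are at most $\Lambda=(n+1)^{2\kappa}$ unions of at most $\kappa$ intervals, so $\ell<\Lambda$.

The second is the usual canonical path bound, in a form that counts visits to states.

\begin{lemma}\label{lem:paths}
Let $\pi$ be a distribution on subsets of $E$ with support $\Omega$, and let $R$ be the number of subsets of $E$ of size at most $r$.
Suppose that there is a random sequence $U_0,\dots,U_\ell$ in $\Omega$, with $\ell\le\Lambda$ and $|U_t\sd U_{t+1}|\le r$, whose two ends are independent with law $\pi$.
Suppose also that the expected number of visits to each $U\in\Omega$ is at most $\Gamma\pi(U)$.
Then the $r$-local Metropolis chain has spectral gap at least $1/(2\Lambda\Gamma R)$.
\end{lemma}

\begin{proof}
The Dirichlet form of the chain is
\[ \mathcal E(f)=\frac1{2R}\sum\min\{\pi(U),\pi(U')\}\,(f(U)-f(U'))^2\,, \]
where the sum is over unordered pairs in $\Omega$ with $|U\sd U'|\le r$.
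Each visit to a state belongs to at most two steps.
So the expected number of steps between $U$ and $U'$ is at most $2\Gamma\min\{\pi(U),\pi(U')\}$.
By the Cauchy--Schwarz inequality,
\[ \var_\pi f=\frac12\EE\big(f(U_0)-f(U_\ell)\big)^2\le\frac\Lambda2\,\EE\sum_{t<\ell}\big(f(U_t)-f(U_{t+1})\big)^2\le2\Lambda\Gamma R\,\mathcal E(f)\,.\qedhere \]
\end{proof}

For the third lemma we need some notation.
A \emph{quadruple from $S$ to $T$} is a tuple $\omega=(M_1,N_1,M_2,N_2)$ of matchings of positive weight, where $M_1,M_2$ are perfect matchings of $S$ and $N_1,N_2$ are perfect matchings of $T$.
Its weight $w(\omega)$ is the product of the four weights, so the quadruples from $S$ to $T$ have total weight $h(S)^2h(T)^2$.

Let $D=S\sd T$.
For $a=1,2$, the graph $M_a\sd N_a$ consists of alternating cycles and paths, and the ends of the paths are exactly the vertices of $D$.
The paths thus define a partition $\sigma_a$ of $D$ into pairs.
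The union of $\sigma_1$ and $\sigma_2$ is a collection of cycles, where a common pair counts as a cycle of length two.
Fix an order on $V$ and list these cycles by their least vertices.
Traverse each from its least vertex, beginning with the pair of $\sigma_1$.
This lists $D$ as $x_1,\dots,x_{2m}$ in an order that depends only on $\sigma_1$ and $\sigma_2$.

The pairs of $\sigma_1$ are $P_j=\{x_{2j-1},x_{2j}\}$ for $j\in[m]$.
The pairs of $\sigma_2$ are the sets $Q_j$ consisting of $x_{2j}$ and the next vertex on its cycle.
For $J\subseteq[m]$, let $P_J=\bigcup_{j\in J}P_j$ and $Q_J=\bigcup_{j\in J}Q_j$.
Given $J,J'\subseteq[m]$, form the tuple $\omega^{J,J'}$ by exchanging $M_1$ and $N_1$ along the paths with ends in $P_J$, and exchanging $M_2$ and $N_2$ along the paths with ends in $Q_{J'}$.

\begin{lemma}\label{lem:switch}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:sets} The entries of $\omega^{J,J'}$ are perfect matchings of $S\sd P_J$, $T\sd P_J$, $S\sd Q_{J'}$, and $T\sd Q_{J'}$ respectively, and the product of their weights is $w(\omega)$.
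\item\label{itm:inj} The quadruple $\omega$ is determined by $\omega^{J,J'}$, $J$, and $J'$.
\item\label{itm:close} If $J$ is a union of at most $\kappa$ intervals then $|P_J\sd Q_J|\le4\kappa$. Moreover, $|P_{[t]}\sd Q_{[t]}|\le2$ and $|P_{[t]}\sd Q_{[t-1]}|\le2$ for all $t\in[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
An exchange along a path moves each of its two ends from one matching to the other, and leaves the inner vertices covered by both.
It does not change the multiset of edges. This proves~\ref{itm:sets}.

Exchanges also preserve $M_a\sd N_a$.
So $\omega^{J,J'}$ determines the paths, the pairings $\sigma_a$, and the order of $D$.
Knowing $J$ and $J'$ we can then undo the exchanges, which proves~\ref{itm:inj}.

For~\ref{itm:close}, each cycle corresponds to a block of consecutive indices $j$, and $P_I=Q_I$ when $I$ is a whole block.
If $I=\{a,\dots,b\}$ lies inside a block, then $Q_I$ is obtained from $P_I$ by removing $x_{2a-1}$ and adding the vertex after $x_{2b}$.
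An interval consists of whole blocks and at most two partial blocks, and $[t]$ has at most one partial block. This gives the first two bounds.
Finally, if the block of $t$ begins at $a$, then $P_{[t]}\sd Q_{[t-1]}=\{x_{2a-1},x_{2t}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{itm:gap}]
Let $\kappa$ be given by Lemma~\ref{lem:discrete} for $\cT=\{-2,\dots,2\}^{2q}$.
Put $r=10\kappa$ and $\Lambda=(n+1)^{2\kappa}$, and let $R\le(n+1)^r$ be the number of subsets of $V$ of size at most $r$.

Choose a quadruple $\omega$ between two members of $\Omega_\bk$ with probability $w(\omega)/Z_\bk^2$.
Its ends $S$ and $T$ are independent with law $\pi_\bk$.
For $v\in D\cap V_i$, let $\chi(v)=e_i$ if $v\in T$ and $\chi(v)=-e_i$ if $v\in S$, and extend $\chi$ additively to subsets of $D$.
Since $\chi(D)=0$, the vectors
\[ g_j=\big(\chi(P_j),\chi(Q_j)\big)\in\cT \]
sum to zero. Let $J_0,\dots,J_\ell$ be a sequence given by Lemma~\ref{lem:discrete}.

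For $J=J_t$, consider the four sets
\[ X=S\sd P_J\,,\qquad X'=S\sd Q_J\,,\qquad W=T\sd P_J\,,\qquad W'=T\sd Q_J\,. \]
Each has exactly $k_i$ vertices in $V_i$, because $\chi(P_J)=\chi(Q_J)=0$.
Each has positive hafnian by Lemma~\ref{lem:switch}\ref{itm:sets}.
So all four lie in $\Omega_\bk$.
Let $U_t$ be whichever of $X$ and $X'$ has the larger hafnian, taking $X$ in case of a tie.
Then $U_0=S$ and $U_\ell=T$.
By Lemma~\ref{lem:switch}\ref{itm:close} we have $|X\sd X'|=|W\sd W'|\le4\kappa$, and therefore
\[ |U_t\sd U_{t+1}|\le4\kappa+2\kappa+4\kappa=r\,. \]

It remains to count the visits to a given $U\in\Omega_\bk$.
Fix one of the at most $\Lambda$ possible sets $J$. It occurs at most once in each sequence.
Consider the quadruples $\omega$ for which $J_t=J$ and $U_t=U$ for some $t$.
By Lemma~\ref{lem:switch}, the map $\omega\mapsto\omega^{J,J}$ is injective and preserves weight.
Hence these quadruples have total weight at most
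\begin{equation}\label{eq:load}
\Big(\sum_{X,X'}h(X)h(X')\Big)\Big(\sum_{W,W'}h(W)h(W')\Big)\,.
\end{equation}
Both sums are over ordered pairs in $\Omega_\bk$ that differ in at most $r$ vertices, and in the first sum $U$ is a member of the pair with the larger hafnian.
The first sum has at most $2R$ terms, each at most $h(U)^2$.
The second is at most $RZ_\bk$, since $2h(W)h(W')\le h(W)^2+h(W')^2$.

Summing~\eqref{eq:load} over $J$ and dividing by $Z_\bk^2$, we find that the expected number of visits to $U$ is at most $2\Lambda R^2\pi_\bk(U)$.
By Lemma~\ref{lem:paths} the spectral gap is at least $1/(4\Lambda^2R^3)\ge(n+1)^{-34\kappa-2}$.
\end{proof}

\section{Mountain climbing in higher dimensions}\label{sec:climb}

We now prove Theorem~\ref{thm:climb} and deduce Lemma~\ref{lem:discrete}.
We will build a continuous family of sets, each made of few intervals, with a $d$-dimensional control that can push the integral of $g$ in any direction.
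The following theorem of Browder then supplies a connected family of controls that make the integral vanish.

\begin{theorem}[\cite{Bro60}]\label{thm:browder}
Let $\mathcal B\subseteq\RR^d$ be a closed ball and let $f\colon\mathcal B\times[0,1]\to\mathcal B$ be continuous.
Then $\{(x,t):f(x,t)=x\}$ has a connected subset that meets both $\mathcal B\times\{0\}$ and $\mathcal B\times\{1\}$.
\end{theorem}

We also use the Steinitz lemma with the constant of Grinberg and Sevast'yanov.

\begin{theorem}[\cite{GS80}]\label{thm:steinitz}
In a normed space of dimension $p$, any finite family of vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $p$.
\end{theorem}

We may assume that the vectors $g(I)$, for intervals $I$, span $\RR^d$ and that $d\ge1$.
Otherwise we pass to their span, and if it is trivial then the sets $[0,t]$ suffice.
We ignore endpoints of intervals, so that intervals are \emph{disjoint} if their interiors are.
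Put
\[ B=2(d+1)\qquad\text{and}\qquad\beta=\frac1{24d}\,. \]
The next lemma finds, at every scale, a norm in which there are many small intervals pointing in every direction.

\begin{lemma}\label{lem:scales}
There are norms $\|\cdot\|_L$ on $\RR^d$, for integers $L\ge1$, with the following properties.
Call an interval $I$ \emph{$L$-short} if $|I|\le B/L$ and $|u\cdot g(I')|\le B\|u\|_L$ for all $u\in\RR^d$ and all intervals $I'\subseteq I$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:norms} The norms $\|\cdot\|_L$ and $\|\cdot\|_{2L}$ agree within a factor $2d^2$.
\item\label{itm:part} The interval $[0,1]$ can be partitioned into at most $(d+1)L$ intervals that are $L$-short.
\item\label{itm:many} For every $u\ne0$ there are $2L$ disjoint $L$-short intervals $I$ with $u\cdot g(I)\ge2\beta\|u\|_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_L(u)$ be the largest $\rho$ for which there are $L$ disjoint intervals $I$ with $|u\cdot g(I)|\ge\rho$.
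The maximum exists by compactness.
The function $\rho_L$ is continuous, satisfies $\rho_L(tu)=|t|\rho_L(u)$, and is nonincreasing in $L$.
An interval can be cut into $j$ parts on which $u\cdot g$ has equal integrals, so
\begin{equation}\label{eq:split}
\rho_{jL}(u)\ge\rho_L(u)/j\,.
\end{equation}
Our spanning assumption gives $\rho_1(u)>0$ for $u\ne0$, and hence $\rho_L(u)>0$. We also have
\begin{equation}\label{eq:subadd}
\rho_{dL}(v_1+\dots+v_d)\le\rho_L(v_1)+\dots+\rho_L(v_d)\,.
\end{equation}
Indeed, among any $dL$ disjoint intervals, fewer than $L$ have $|v_i\cdot g(I)|>\rho_L(v_i)$ for a given $i$. So some interval has this property for no $i$.

The set $\{u:\rho_L(u)\le1\}$ is compact and contains a neighborhood of $0$.
Choose $u_1,\dots,u_d$ in it to maximize $|\det(u_1,\dots,u_d)|$, and for $u=\sum_it_iu_i$ define $\|u\|_L=\sum_i|t_i|$.
Replacing $u_i$ by $u/\rho_L(u)$ cannot increase the absolute determinant, so $|t_i|\le\rho_L(u)$.
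Together with~\eqref{eq:split} and~\eqref{eq:subadd}, this gives
\begin{equation}\label{eq:equiv}
\|u\|_L/d\le\rho_L(u)\le d\,\rho_{dL}(u)\le d\,\|u\|_L\,.
\end{equation}
Since $\rho_L/2\le\rho_{2L}\le\rho_L$, we obtain~\ref{itm:norms}.

For each $i$, scan $[0,1]$ from the left, and make a cut as soon as the part scanned since the previous cut contains an interval $I'$ with $|u_i\cdot g(I')|=2$.
There are fewer than $L$ cuts, because $\rho_L(u_i)\le1$.
Take these cuts for all $i$, together with the multiples of $1/L$ in $(0,1)$.
This gives fewer than $(d+1)L$ cuts in total.
Each resulting piece has length at most $1/L$, and each of its subintervals $I'$ satisfies $|u\cdot g(I')|\le2\|u\|_L$ for all $u$.
This proves~\ref{itm:part}. It also shows that any interval with at most $d$ cuts in its interior is $L$-short.

For~\ref{itm:many}, write $\rho=\rho_L(u)$ and take $L$ disjoint intervals that attain it.
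With the gaps between them they partition $[0,1]$ into at most $2L+1$ intervals $I$.
The numbers $u\cdot g(I)$ sum to zero and their absolute values sum to at least $L\rho$, so the positive ones sum to at least $L\rho/2$.
An interval with $u\cdot g(I)=a>0$ contains $\lfloor12a/\rho\rfloor$ disjoint intervals $I'$ with $u\cdot g(I')=\rho/12$.
We get at least $6L-(2L+1)\ge3L$ such intervals.
Fewer than $L$ of them contain more than $d$ cuts in their interior, and the rest are $L$-short.
Finally, $\rho/12\ge2\beta\|u\|_L$ by~\eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:climb}]
Let $\alpha=\beta/(2B)$ and $N=\lceil(1+2/\alpha)^d\rceil$. Choose an integer $K$ with
\begin{equation}\label{eq:K}
K\beta>NB+2d^2NB+(d+N+1)B\,,
\end{equation}
so that in particular $K\ge d+N+1$.
Let $L_j=2^j\cdot6NK$, and choose $j_*\ge1$ so large that $NKB/L_{j_*}\le\eta$.
We refer to $j=0,\dots,j_*$ as \emph{levels} and write $\|\cdot\|_{(j)}$ for $\|\cdot\|_{L_j}$.
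The unit sphere of $\|\cdot\|_{(j)}$ has an $\alpha$-net $\cN_j$ in that norm with at most $N$ points, by the usual volume bound.

\subsection*{Choosing the intervals}

For each level $j$ and each $v\in\cN_j$ we select $L_j$-short intervals $I$ with $v\cdot g(I)\ge2\beta$.
We select $K$ of them if $j\ge1$, and $4K$ if $j=0$.
We claim that this can be done so that any two selected intervals at the same or consecutive levels are disjoint.

Regard each interval to be selected as a request. It conflicts with fewer than $6NK$ other requests.
Lemma~\ref{lem:scales}\ref{itm:many} gives it a list of $2L_j\ge12NK$ disjoint candidates.
Repeatedly take a candidate with the leftmost right endpoint among the lists of all unfilled requests, and use it to fill its request.
Then delete the candidates that overlap it from the lists of conflicting requests.
If the chosen interval ends at $b$, then a deleted candidate begins before $b$ and ends at or after $b$.
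Each list contains at most one such interval. So no list is ever exhausted, and the claim follows.

\subsection*{Ordering the coarsest level}

Extend the intervals selected at level $0$ to a partition of $[0,1]$, by cutting the gaps between them according to Lemma~\ref{lem:scales}\ref{itm:part}.
All the pieces are $L_0$-short, and their number $m$ is at most $8NK+(d+1)L_0$.
To a piece $P$ attach the vector
\[ \Big(g(P),\ \big(\mathbf 1[P\text{ was selected for }v]-4K/m\big)_{v\in\cN_0}\Big)\in\RR^d\times\RR^{\cN_0}\,. \]
These vectors sum to zero.
They have norm at most $1$ in the norm $\max\{\|y\|_*/B,\|z\|_\infty\}$ on pairs $(y,z)$, where $\|\cdot\|_*$ is dual to $\|\cdot\|_{(0)}$.
Order the pieces by Theorem~\ref{thm:steinitz}.
For real $\tau\in[0,m]$, let $E_\tau$ consist of the first $\lfloor\tau\rfloor$ pieces and the initial fraction $\tau-\lfloor\tau\rfloor$ of the next. Then
\begin{equation}\label{eq:sweep}
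|u\cdot g(E_\tau)|\le(d+N+1)B\,\|u\|_{(0)}\qquad\text{for all $u$ and $\tau$}\,.
\end{equation}
Let $\tau_0=\lfloor m/2\rfloor$.
For each $v\in\cN_0$, the number of its $4K$ intervals that lie in $E_{\tau_0}$ is within $d+N+1$ of $2K$.
So at least $K$ of them lie in $E_{\tau_0}$ and at least $K$ lie outside it.

\subsection*{Frames}

A \emph{frame} at level $j$ consists of a list of $K$ selected intervals for each $v\in\cN_j$.
For $j\ge1$ let $F_j$ be the frame formed by all intervals selected at level $j$.
At level $0$ choose a frame $F_0$ outside $E_{\tau_0}$ and a frame $F_0'$ inside $E_{\tau_0}$.

Let $\mathcal B$ be the closed Euclidean unit ball, and let $F$ be a frame at level $j$.
For $x\ne0$ write $\hat x=x/\|x\|_{(j)}$, and for $v\in\cN_j$ set
\[ \phi_v(x)=\max\big\{0,\ \min\{1,\ 2-\|\hat x-v\|_{(j)}/\alpha\}\big\}\,. \]
For $x\in\mathcal B$ and $s\in[0,1]$ define a set $F(x,s)$ as follows.
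Let $\theta_v=Ks\|x\|_2\,\phi_v(x)$, with $\theta_v=0$ if $x=0$.
From the list of each $v$, take the first $\lfloor\theta_v\rfloor$ intervals and the initial fraction $\theta_v-\lfloor\theta_v\rfloor$ of the next.
The set $F(x,s)$ depends continuously on $(x,s)$ in the metric $|Y\sd Y'|$.
We call $s$ the \emph{strength} of the frame.

Suppose that $\|x\|_2=1$.
If $\phi_v(x)>0$ then $\|\hat x-v\|_{(j)}<2\alpha$, so every interval $I$ in the list of $v$ has $\hat x\cdot g(I)\ge2\beta-2\alpha B=\beta$.
At most $N$ intervals are taken in part, and each of these contributes at least $-B$ to $\hat x\cdot g(F(x,s))$.
When $s=1$ at least one list is taken in full, since $\cN_j$ is an $\alpha$-net. Therefore
\begin{equation}\label{eq:frame}
x\cdot g(F(x,s))\ge-NB\,\|x\|_{(j)}\qquad\text{and}\qquad x\cdot g(F(x,1))\ge(K\beta-NB)\,\|x\|_{(j)}\,.
\end{equation}

To \emph{add} a frame to a set disjoint from it means to take the union with $F(x,s)$.
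To \emph{subtract} a frame from a set containing it means to remove $F(-x,s)$.
Subtraction changes $x\cdot g(\cdot)$ by $(-x)\cdot g(F(-x,s))$, so in both cases the change obeys the lower bounds in~\eqref{eq:frame}.

\subsection*{The deformation}

We define sets $H(x,t)$, for $x\in\mathcal B$ and $t\in[0,1]$, by running the following stages in succession as $t$ increases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Begin with $F_{j_*}$ added to $E_0=\emptyset$ at strength $1$. For $j=j_*,\dots,1$, add $F_{j-1}$ with strength rising from $0$ to $1$, and then lower the strength of $F_j$ to $0$.
\item With $F_0$ added to $E_\tau$ at strength $1$, increase $\tau$ from $0$ to $\tau_0$.
\item Subtract $F_0'$ with strength rising from $0$ to $1$, and then lower the strength of $F_0$ to $0$.
\item With $F_0'$ subtracted from $E_\tau$ at strength $1$, increase $\tau$ from $\tau_0$ to $m$, so that $E_\tau=[0,1]$.
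\item For $j=1,\dots,j_*$, subtract $F_j$ with strength rising from $0$ to $1$, and then lower the strength of the previously subtracted frame to $0$.
\end{enumerate}
The map $H$ is continuous.
At every time at most two frames are in use. They are disjoint, their levels differ by at most one, and one of them has strength $1$.
Also, $g(E_\tau)=0$ except in stages (2)--(4), where both frames have level $0$.
Let $j$ be the level of a frame of strength $1$.
For $\|x\|_2=1$, the bounds~\eqref{eq:sweep} and~\eqref{eq:frame} and Lemma~\ref{lem:scales}\ref{itm:norms} give
\begin{equation}\label{eq:outward}
x\cdot g(H(x,t))\ge\big(K\beta-NB-2d^2NB-(d+N+1)B\big)\|x\|_{(j)}>0\,,
\end{equation}
where the last inequality is~\eqref{eq:K}.

Let $f(x,t)$ be the point of $\mathcal B$ nearest to $x-g(H(x,t))$. This is continuous, since $g$ is integrable.
If $f(x,t)=x$ and $\|x\|_2=1$, then $x-g(H(x,t))=cx$ for some $c\ge1$, which contradicts~\eqref{eq:outward}.
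So every fixed point lies in the interior of $\mathcal B$ and satisfies $g(H(x,t))=0$.
By Theorem~\ref{thm:browder}, some connected set of such pairs $(x,t)$ meets both $t=0$ and $t=1$.

Any two points of a connected metric space are joined by a finite sequence with arbitrarily small steps, and $H$ is uniformly continuous.
We obtain a finite sequence of sets $H(x,t)$ of integral zero, running from $t=0$ to $t=1$, in which consecutive sets differ by measure at most $\eta$.
The intervals of $F_{j_*}$ have total length at most $NKB/L_{j_*}\le\eta$.
So the first set is within $\eta$ of $\emptyset$ and the last is within $\eta$ of $[0,1]$, and we attach these two sets to the ends of the sequence.
Every set in it is a union of at most $m+2NK$ intervals, a number bounded in terms of $d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:discrete}]
The case $m=0$ is trivial. Otherwise let $g$ equal $g_j$ on $(j-1,j]$.
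Rescaling Theorem~\ref{thm:climb} gives sets $\emptyset=Y_0,\dots,Y_\ell=[0,m]$ of integral zero with $|Y_t\sd Y_{t+1}|\le1$.
We round each $Y=Y_t$ to a subset of $[m]$.

Let $y_j=|Y\cap(j-1,j]|$.
The support of $y$ is a union of at most $C_d$ intervals of integers, and at most $2C_d$ of the $y_j$ are fractional.
For $c\in\cT$, let $a_c$ be the sum of $y_j$ over those $j$ with $g_j=c$.
The vector $a$ lies in the rational polyhedral cone
\[ \Big\{a\in\RR_{\ge0}^{\cT}:\sum_{c\in\cT}a_c\,c=0\Big\}\,. \]
This cone is generated by finitely many nonnegative integer vectors $z_1,\dots,z_p$, which depend only on $\cT$.
Write $a=\sum_i\theta_iz_i$ with $\theta_i\ge0$, and put $a'=\sum_i\lfloor\theta_i\rfloor z_i$.
Then $a'$ is an integer point of the cone, $a'\le a$, and $\|a-a'\|_1\le C'$, where $C'=\sum_i\|z_i\|_1$.

Choose a subset $J$ of the support of $y$ that contains exactly $a'_c$ indices with $g_j=c$, for each $c$. This is possible because $a'\le a$.
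For $Y=[0,m]$ take $J=[m]$ instead.
Then $\sum_{j\in J}g_j=0$, and $J$ omits at most $2C_d+C'$ points of the support.
So $J$ is a union of at most $3C_d+C'$ intervals, and $\|\mathbf 1_J-y\|_1\le4C_d+C'$.
It follows that consecutive sets $J$ differ in at most $\kappa=2(4C_d+C')+1$ elements.
If a set occurs twice, we delete the part of the sequence after its first occurrence up to and including its second. Repeating this makes the sets distinct.
\end{proof}

\section{A single size constraint}\label{sec:ensembles}

When only the total size is prescribed, it is enough to note that a sequence of small changes cannot jump over a size.
Davies and Perkins~\cite{DP23} used this observation as a substitute for log-concavity, applying it to the Glauber dynamics on independent sets.
We apply it to the exchanges of Section~\ref{sec:mixing}.

\begin{proof}[Proof of Theorem~\ref{thm:ensembles}]
Let $\omega$ be a quadruple from a set $S$ of size $2i$ to a set $T$ of size $2j$. Such quadruples have total weight $b_ib_j$.
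Let $(t,t')$ run through
\[ (0,0),\ (1,0),\ (1,1),\ (2,1),\ \dots,\ (m,m)\,, \]
and write $|S\sd P_{[t]}|=2a$ and $|S\sd Q_{[t']}|=2a'$.
The integer $a+a'$ moves from $2i$ to $2j$ in steps of size at most one, so at some point it equals $2k$.
Lemma~\ref{lem:switch}\ref{itm:close} gives $|a-a'|\le1$, so at this point $a=a'=k$.

Thus two entries of $\omega^{[t],[t']}$ are perfect matchings of sets of size $2k$ that differ in at most two vertices.
The other two are perfect matchings of sets of size $2(i+j-k)$ that also differ in at most two vertices.
For any $s$, the sum of $h(X)h(X')$ over ordered pairs with $|X|=|X'|=2s$ and $|X\sd X'|\le2$ is at most $(n+1)^2b_s$.
There are at most $n+1$ choices of $(t,t')$, so Lemma~\ref{lem:switch}\ref{itm:sets} and~\ref{itm:inj} give $b_ib_j\le(n+1)^5b_kb_{i+j-k}$.

For the second statement, take a supporting line at $k$ to the least concave majorant of $s\mapsto\log b_s$.
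It gives $\lam>0$ such that $c_s=\lam^{2s}b_s$ attains its maximum $c$ at some $i\le k$ and at some $j\ge k$.
The inequality just proved also holds for the numbers $c_s$, so $c^2\le(n+1)^5c_k\,c$.
Hence $\mu_{A,\lam}(|S|=2k)=c_k/\sum_sc_s\ge(n+1)^{-6}$.
\end{proof}

\section{Colored matchings}\label{sec:colored}

For Theorem~\ref{thm:colored} we no longer have two factors to play against each other.
We use the slack instead, to repair matchings that are a few edges short.

\begin{lemma}\label{lem:repair}
For all $q$, $\delta>0$, and $s$ there is $r_0$ with the following property.
Suppose that $\bk$ has slack $\delta$ in $G$, and that $X\in\cM_\bj(G)$ with $\bj\le\bk$ and $\|\bk-\bj\|_1\le s$.
Then some $X^*\in\cM_\bk(G)$ satisfies $|X\sd X^*|\le r_0$.
\end{lemma}

\begin{proof}
Let $M$ be a matching with at least $(1+\delta)k_i$ edges of each color $i$, and fix an integer $p>q(1+\delta)/\delta$.
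Number the edges of $M$ consecutively along each component of $X\sd M$, and delete those in a uniformly random residue class modulo $p$.
Each edge of $M$ is deleted with probability at most $1/p$.
By Markov's inequality and a union bound, with positive probability no color loses more than a fraction $\delta/(1+\delta)$ of its edges.
We obtain a matching $M'$ with at least $k_i$ edges of each color $i$, such that every component of $X\sd M'$ has at most $4p+1$ edges.

Switching $X$ along any family of these components gives a matching.
Each component changes the vector of color counts by an element of a finite set $\cT'$ that depends only on $q$ and $p$, and the changes sum to at least $\bk-\bj$.
By Dickson's lemma, the set
\[ \Big\{a\in\NN^{\cT'}:\sum_{c\in\cT'}a_c\,c\ge\bk-\bj\Big\} \]
has finitely many minimal elements. There are also only finitely many possibilities for $\bk-\bj$.
So a bounded number of components already achieves a change of at least $\bk-\bj$.
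Switch these, and delete the boundedly many surplus edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colored}]
Let $G$ have $n$ vertices, let $\Omega=\cM_\bk(G)$, and let $\pi$ be uniform on $\Omega$.
Take $\kappa$ from Lemma~\ref{lem:discrete} for $\cT=\{\pm e_1,\dots,\pm e_q\}$, and $r_0$ from Lemma~\ref{lem:repair} for $s=4\kappa$.
Put $r=2r_0+9\kappa$ and $\Lambda=(n+1)^{2\kappa}$, and let $R$ be the number of sets of at most $r$ edges of $G$.

Given $M,N\in\Omega$, list the edges of $M\sd N$ as $x_1,\dots,x_m$, one component after another and in order along each component, by a rule that depends only on $M\sd N$.
If $x_j$ has color $i$, let $g_j=e_i$ when $x_j\in N$ and $g_j=-e_i$ when $x_j\in M$.
Take $J_0,\dots,J_\ell$ from Lemma~\ref{lem:discrete}, and for $J=J_t$ put
\[ X=M\sd\{x_j:j\in J\}\,,\qquad W=N\sd\{x_j:j\in J\}\,. \]
Both sets have exactly $k_i$ edges of color $i$.
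A vertex is covered twice by one of them only if it lies on two edges of $M\sd N$, exactly one of which is indexed by $J$.
At most $2\kappa$ such vertices lie between consecutive edges of the list, and at most $2\kappa$ more lie between the last and first edges of a cycle.
So deleting at most $4\kappa$ edges from each set leaves a matching.
By Lemma~\ref{lem:repair} there are $X^*,W^*\in\Omega$ within $4\kappa+r_0$ edges of $X$ and $W$ respectively.
We take $X^*=X$ if $X$ is already a matching, and set $U_t=X^*$.
Then $U_0=M$, $U_\ell=N$, and $|U_t\sd U_{t+1}|\le r$.

Since $X\sd W=M\sd N$, the triple $(X,W,J)$ determines $M$, $N$, and $t$.
Given $U_t=U$, there are at most $R$ choices for $X$, at most $R|\Omega|$ for $W$, and at most $\Lambda$ for $J$.
So if $M$ and $N$ are independent and uniform, the expected number of visits to $U$ is at most $\Lambda R^2\pi(U)$.
By Lemma~\ref{lem:paths}, the $r$-local Metropolis chain has spectral gap at least $1/(2\Lambda^2R^3)$, which is inverse polynomial in $n$.

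Every $\bj\le\bk$ also has slack $\delta$.
Go from $\mathbf 0$ to $\bk$ by increasing one coordinate at a time.
Starting from the empty matching, Lemma~\ref{lem:repair} lets us find a member of each successive set $\cM_\bj(G)$ by trying all changes of at most $r_0$ edges.
This provides starting states, and hence sampling schemes for all these sets.

For counting, let $Y_i(M)$ be the number of edges of color $i$ with both ends uncovered by $M$. If $M$ is uniform in $\cM_\bj(G)$ and $\bj+e_i\le\bk$, then
\[ \EE\,Y_i(M)=(j_i+1)\,\frac{|\cM_{\bj+e_i}(G)|}{|\cM_\bj(G)|}\ge\frac1R\,, \]
where the inequality follows from Lemma~\ref{lem:repair}.
As $0\le Y_i\le n^2$, polynomially many samples estimate each such ratio within a factor $e^{\pm\eps/n}$ with failure probability at most $1/(4n)$.
The product of the at most $n$ ratios along our route is $|\cM_\bk(G)|$, which gives the FPRAS.
\end{proof}

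\begin{thebibliography}{99}

\bibitem{AASV21} Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong, \emph{Fractionally log-concave and sector-stable polynomials: counting planar matchings and more}, STOC 2021.

\bibitem{Alo87} N.~Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987).

\bibitem{AK19} G.~Amanatidis and P.~Kleer, \emph{Rapid mixing of the switch Markov chain for strongly stable degree sequences and 2-class joint degree matrices}, SODA 2019.

\bibitem{ACC25} K.~Anand, Z.~Chen, M.~Cryan, G.~Freifeld, L.~A.~Goldberg, H.~Guo, and X.~Zhang, \emph{Simulating Gaussian boson sampling on graphs in polynomial time}, arXiv:2511.16558.

\bibitem{AB18} J.~M.~Arrazola and T.~R.~Bromley, \emph{Using Gaussian boson sampling to find dense subgraphs}, Phys. Rev. Lett. \textbf{121} (2018), 030503.

\bibitem{ABR18} J.~M.~Arrazola, T.~R.~Bromley, and P.~Rebentrost, \emph{Quantum approximate optimization with Gaussian boson sampling}, Phys. Rev. A \textbf{98} (2018), 012322.

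\bibitem{BDR18} K.~Br\'adler, P.-L.~Dallaire-Demers, P.~Rebentrost, D.~Su, and C.~Weedbrook, \emph{Gaussian boson sampling for perfect matchings of arbitrary graphs}, Phys. Rev. A \textbf{98} (2018), 032310.

\bibitem{Bro60} F.~E.~Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960).

\bibitem{CDKP22} C.~Carlson, E.~Davies, A.~Kolla, and W.~Perkins, \emph{Computational thresholds for the fixed-magnetization Ising model}, STOC 2022.

\bibitem{DP23} E.~Davies and W.~Perkins, \emph{Approximately counting independent sets of a given size in bounded-degree graphs}, SIAM J. Comput. \textbf{52} (2023).

\bibitem{DJM17} M.~Dyer, M.~Jerrum, and H.~M\"uller, \emph{On the switch Markov chain for perfect matchings}, J. ACM \textbf{64} (2017).

\bibitem{FP22} A.~Frieze and W.~Pegden, \emph{Subexponential mixing for partition chains on grid-like graphs}, arXiv:2206.00579.

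\bibitem{GS80} V.~S.~Grinberg and S.~V.~Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. \textbf{14} (1980).

\bibitem{HKS17} C.~S.~Hamilton, R.~Kruse, L.~Sansoni, S.~Barkhofen, C.~Silberhorn, and I.~Jex, \emph{Gaussian boson sampling}, Phys. Rev. Lett. \textbf{119} (2017), 170501.

\bibitem{HR65} C.~R.~Hobby and J.~R.~Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965).

\bibitem{JS89} M.~Jerrum and A.~Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. \textbf{18} (1989).

\bibitem{JSV04} M.~Jerrum, A.~Sinclair, and E.~Vigoda, \emph{A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries}, J. ACM \textbf{51} (2004).

\bibitem{JVV86} M.~Jerrum, L.~Valiant, and V.~Vazirani, \emph{Random generation of combinatorial structures from a uniform distribution}, Theoret. Comput. Sci. \textbf{43} (1986).

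\bibitem{LP17} D.~A.~Levin and Y.~Peres, \emph{Markov chains and mixing times}, 2nd ed., American Mathematical Society, 2017.

\bibitem{LM26} C.~Liu and B.~Meng, \emph{A simplified proof of the FPRAS for counting perfect matchings}, arXiv:2610.26803.

\bibitem{McQ13} C.~McQuillan, \emph{Approximating Holant problems by winding}, arXiv:1301.2880.

\bibitem{MS04} B.~Morris and A.~Sinclair, \emph{Random walks on truncated cubes and sampling 0-1 knapsack solutions}, SIAM J. Comput. \textbf{34} (2004).

\bibitem{MVV87} K.~Mulmuley, U.~Vazirani, and V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987).

\bibitem{OFJQ24} C.~Oh, B.~Fefferman, L.~Jiang, and N.~Quesada, \emph{Quantum-inspired classical algorithm for graph problems by Gaussian boson sampling}, PRX Quantum \textbf{5} (2024), 020341.

\bibitem{OAI26} OpenAI, \emph{A fully polynomial randomized approximation scheme for perfect matchings in general graphs}, preprint, September 2026, \texttt{github.com/openai/math}.

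\bibitem{PY82} C.~H.~Papadimitriou and M.~Yannakakis, \emph{The complexity of restricted spanning tree problems}, J. ACM \textbf{29} (1982).

\bibitem{Sin92} A.~Sinclair, \emph{Improved bounds for mixing rates of Markov chains and multicommodity flow}, Combin. Probab. Comput. \textbf{1} (1992).

\bibitem{SW85} W.~Stromquist and D.~R.~Woodall, \emph{Sets on which several measures agree}, J. Math. Anal. Appl. \textbf{108} (1985).

\bibitem{ZZW25} Y.~Zhang, S.~Zhou, X.~Wang, Z.~Wang, Z.~Yang, R.~Yang, Y.~Xue, and T.~Li, \emph{Efficient classical sampling from Gaussian boson sampling distributions on unweighted graphs}, arXiv:2505.02445.

\end{thebibliography}
\end{document}
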